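# Convergent Capacity Bounds for Discrete Energy Harvesting Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a discrete memoryless channel whose transmitter stores harvested energy in a finite battery. The receiver has no energy information and there is no feedback. For finite-order Markov energy arrivals, Mao and Hassibi gave computable capacity bounds that do not meet in general. We give bounds that meet, for every battery size and every such arrival process. At block length $N$ the gap is $O(1/N)$ when the transmitter observes the arrivals. When it observes only the available energy, the gap is $O(N^{-1/3}\log N)$ under either standard energy model. The constants are explicit, so both capacities are computable. The first bound holds for every finite state channel with causal state information at the transmitter. We also show that the two capacities can differ, which answers a question of Mao and Hassibi, and we disprove their conjectures that input functions of the current energy state achieve capacity.

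## I. Introduction

A transmitter that runs on harvested energy can send a symbol only if it can pay for it at that moment. On the Gaussian channel with an unlimited battery, this costs no more than an average power constraint [2]. With a finite battery the constraint is random, depends on past inputs, and is hidden from the receiver. Mao and Hassibi [1] studied the discrete problem in two scenarios, in which the transmitter observes either the available energy or the arrivals themselves. They expressed the capacity by the Verdú–Han formula and derived computable bounds for finite-order Markov arrivals. Their upper bounds reveal the energy to the receiver and need not converge to the capacity (see Remark 3.2). They asked whether the two scenarios can have different capacities. They also conjectured, as in [3], that it suffices to code over functions of the current energy state.

For i.i.d. arrivals, Shaviv, Nguyen and Özgür [4] obtained a multi-letter formula. Tutuncuoglu et al. [5] reduced the noiseless binary channel with a unit battery and Bernoulli arrivals to a timing channel. Their codes numerically outperform low-order Markov inputs of the conjectured form, but the conjecture allows arbitrary input processes. Shemuel, Sabag and Permuter [6] computed the capacity of this binary channel to any precision, and describe the general finite-battery problem as open. In [7] they gave a multi-letter formula for strongly connected finite state channels with transmitter state information *and feedback*, together with finite-letter upper and lower bounds. Those results apply to noiseless energy harvesting channels, where feedback is automatic, but do not determine the capacity of noisy ones without feedback. For finite state channels without state information, no algorithm can approximate the capacity [8].

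In this work we prove the following.

1. For every finite state channel with causal transmitter state information and state-dependent input constraints, we bound the capacity within an explicit $O(1/N)$ gap. We also find the limiting probability of correct decoding at all but finitely many rates. No connectivity or indecomposability is assumed (Theorem 3.1). This covers every model for which upper bounds are derived in [1, Sec. V].
2. When battery overflow hides correlated arrivals from the transmitter, we obtain bounds with gap $O(N^{-1/3}\log N)$ (Theorem 3.2).
3. The two scenarios have equal capacity for i.i.d. arrivals, but not always for Markov arrivals (Theorem 6.1).
4. Conjectures 4.1 and 4.2 of [1] fail on the binary channel of [5] at every arrival probability $0<p<1$. For $p\ge 1/2$, no finite window of past energy information suffices (Theorem 6.2).

We borrow several tools: Shannon strategies [9], Gallager's subadditivity argument [10], end components [11] and diameters [12] of Markov decision processes, the martingale proof of the strong converse with feedback [13], and F. Riesz's argument for the maximal ergodic theorem [14].

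Section II sets up the models and Section III states the capacity formulas. Sections IV and V prove achievability and the converses. Section VI treats the question and conjectures of [1], and Section VII concludes. A stationarity argument is deferred to the Appendix.

### A. Notation

- Capital, lowercase and script letters denote random variables, values and alphabets.
- We write $z_m^n=(z_m,\dots,z_n)$ and $z^n=z_1^n$.
- Logarithms are natural, and $D(\cdot\|\cdot)$ is relative entropy.
- A *row* of a discrete memoryless channel (DMC) is the output law of one input letter.

## II. System Models

### A. Three Channel Models

We use the models of [1]. A DMC $p(y|x)$ has finite alphabets $\mathcal X$ and $\mathcal Y$. A symbol $x$ costs $\gamma(x)$, and there is a symbol $0$ with $\gamma(0)=0$. Sending it is called *idling*. The arrival $E_n$, battery level $B_n$ and energy state $S_n$ satisfy

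$$\gamma(X_n)\le S_n=S(B_n,E_n),\qquad B_{n+1}=\min\{S_n-\gamma(X_n),\overline B\}. \tag{1}$$

All energies are bounded nonnegative integers. The function $S$ is the *energy model*. The two standard choices are

$$S(b,e)=b+e, \tag{2}$$

$$S(b,e)=\min\{b+e,\overline B\}. \tag{3}$$

The arrivals are independent of $B_1$ and form a homogeneous Markov chain of order $r\ge1$, with an arbitrary initial law. Let $\mathbf E_n$ be the vector of the last $\min\{n,r\}$ arrivals.

In **EH-SC1**, $X_n$ is a function of the message and $S^n$. In **EH-SC2**, it is a function of the message, $B_1$ and $E^n$. The capacities are denoted by $C_1\le C_2$.

The third model, **FSC-X**, has a finite state set $\mathcal Z$, an initial state law, a transition law $p(y_n,z_{n+1}|x_n,z_n)$, and nonempty input sets $\mathcal X(z)$. The input $X_n\in\mathcal X(Z_n)$ is a function of the message and $Z^n$.

In all three models the decoder sees only the outputs. Let $P_c(n,R)$ be the largest average probability of correct decoding for codes of length $n$ with $\lceil \mathrm e^{nR}\rceil$ messages. The capacity is the supremum of the $R\ge0$ with $P_c(n,R)\to1$. We may use randomized codes, since the randomness can be fixed at its best value.

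**Proposition 2.1.** *The following are instances of FSC-X:*

*i) EH-SC2 with any energy model;*

*ii) EH-SC1 with i.i.d. arrivals and any energy model;*

*iii) EH-SC1 with energy model (2).*

*Proof.* For i), take $Z_n=(\mathbf E_n,B_n)$. Part ii) is [1, Prop. 2.1], with $Z_n=S_n$. In iii), the encoder can compute $B_n$ and $E_n=S_n-B_n$ for $n\ge2$. Take $Z_n=(S^n,X^{n-1})$ for $n\le r$, and $Z_n=(\mathbf E_n,B_n)$ afterwards. ∎

### B. Components and Block Channels

The state of an FSC-X is a finite Markov decision process whose actions are the inputs. We use two standard facts.

- **(F1)** [15], [16]. The maximal discounted reward and the maximal probability of reaching a set are attained, among all policies, by stationary deterministic ones. So is the minimal expected time to reach a state that is accessible from every state. These values are computable by linear programming.
- **(F2)** [10, Thm. 4.5.1]. If a DMC has capacity $G$ and optimal output law $q$, then every row $P$ satisfies $D(P\|q)\le G$.

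**Definition 2.1** ([11]). An *end component* is a nonempty set $K$ of pairs $(z,x)$ with $x\in\mathcal X(z)$, whose set of states $\mathcal Z_K$ has two properties. Pairs in $K$ lead only to states in $\mathcal Z_K$, and their transitions make $\mathcal Z_K$ strongly connected. A maximal end component is called a *component*.

Two end components that share a state have an end component as their union. Hence distinct components have disjoint state sets.

The *diameter* $d_K<\infty$ is the maximum over $z,z'\in\mathcal Z_K$ of the minimal expected time to move from $z$ to $z'$ using pairs in $K$. For a family $\mathcal K$ of components, $\rho(\mathcal K)$ is the maximal probability of ever visiting a state of one of its members. Each recurrent class of a stationary deterministic policy gives an end component, so $\rho=1$ for the family of all components.

**Definition 2.2.** The *block channel* $\mathbf W_N(K)$ is the following DMC. An input is a pair $(z,u)$, where $z\in\mathcal Z_K$ and $u=(u_1,\dots,u_N)$ consists of maps $u_n:\mathcal Z_K^n\to\mathcal X$ with $(z_n,u_n(z^n))\in K$. The output is $Y^N$ when $Z_1=z$ and $X_n=u_n(Z^n)$. Its capacity is $G_N(K)$, and

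$$c(K)=\inf_N \frac{G_N(K)}N .$$

Thus the transmitter chooses the initial state, and no state is revealed to the receiver.

**Lemma 2.1.** *$G_N(K)/N\to c(K)$ as $N\to\infty$.*

*Proof.* Let $\Theta$ be an input to $\mathbf W_{N+N'}(K)$. Let $\Theta'$ consist of $Z_{N+1}$ and the strategy that remains after $Z^N$ is substituted. Given $\Theta'$, the last $N'$ outputs are independent of $(\Theta,Y^N)$ and follow $\mathbf W_{N'}(K)$. Hence

$$I(\Theta;Y^{N+N'})\le I(\Theta;Y^N)+I(\Theta';Y_{N+1}^{N+N'})\le G_N(K)+G_{N'}(K).$$

Fekete's lemma completes the proof. ∎

## III. Capacity Formulas

### A. FSC-X

**Theorem 3.1.** *Every FSC-X has the following properties.*

*i) For each component $K$ and each $N$,*

$$\frac{G_N(K)-1-\log(d_K+1)}{N+d_K}\le c(K)\le\frac{G_N(K)}N. \tag{4}$$

*ii) If $R>0$ is not one of the numbers $c(K)$, then*

$$\lim_{n\to\infty}P_c(n,R)=\rho(\{K:c(K)>R\}). \tag{5}$$

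*iii) The capacity is*

$$C=\max_{\mathcal K:\,\rho(\mathcal K)=1}\ \min_{K\in\mathcal K}c(K). \tag{6}$$

*Let $C_N^*$ be the right side of (6) with $G_N(K)/N$ in place of $c(K)$, and let $d=\max_Kd_K$. Then*

$$0\le C_N^*-C\le\frac{d\log|\mathcal Y|+1+\log(d+1)}N. \tag{7}$$

### B. EH-SC1 and EH-SC2

Let the energy model be (2) or (3), and use the states $Z_n=(\mathbf E_n,B_n)$. Let $\mathcal R_1,\dots,\mathcal R_J$ be the recurrent classes that $\{\mathbf E_n\}$ enters with positive probability. The arrivals are not affected by the inputs, so the first coordinates of the states of a component form one recurrent class. We say that the component *lies over* that class.

Suppose some $\mathcal R_j$ consists of the zero vector alone. Components over it use only symbols of zero cost. By (6), $C_1$ and $C_2$ then both equal the capacity of the DMC restricted to those symbols. We exclude this trivial case from now on.

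Let $K_j$ consist of all feasible pairs at the states reachable from $\{(\mathbf e,\overline B):\mathbf e\in\mathcal R_j\}$. From any state over $\mathcal R_j$, idling reaches each of these full-battery states with probability one. So $K_j$ is a component, and no feasible input leaves it.

**Corollary 3.1.** *Under (2) or (3), $C_2=\min_jc(K_j)$. If $J=1$, then $P_c(n,R)\to0$ for every $R>C_2$.*

*Proof.* Idling shows that $\rho(\{K_1,\dots,K_J\})=1$. Any family with $\rho=1$ contains a component over each $\mathcal R_j$. An encoder in state $(\mathbf e,\overline B)$ that sees the arrivals can imitate any encoder in state $(\mathbf e,b)$. Hence $c(K)\le c(K_j)$ for every $K$ over $\mathcal R_j$. Now apply (5) and (6). ∎

It remains to treat EH-SC1 under (3). Here overflow hides arrivals, so the encoder does not know $Z_n$. Let $\widetilde{\mathbf W}_N(K_j)$ be the block channel with inputs $(z,u)$, where $z\in\mathcal Z_{K_j}$ and each $u_n$ is a function of the energy states alone, with $\gamma(u_n(s^n))\le s_n$ for all $s^n$. Denote its capacity by $\widetilde G_N(K_j)$. The proof of Lemma 2.1 shows that $\widetilde G_N(K_j)/N$ converges to its infimum $\tilde c(K_j)$.

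**Theorem 3.2.** *Under (3), $C_1=\min_j\tilde c(K_j)$, and*

$$0\le\min_j\frac{\widetilde G_N(K_j)}N-C_1=O(N^{-1/3}\log N).$$

*The explicit error bound is (8) below. If $J=1$, then $P_c(n,R)\to0$ for every $R>C_1$.*

*Remark 3.1.* If the probabilities defining the channel are rational, the components and all constants in (7) and (8) are computable. The block capacities can be found by the Blahut–Arimoto algorithm. So $C$, $C_1$ and $C_2$ are computable to any prescribed accuracy in the cases above. We make no claim of efficiency: as in [1, Sec. V], the block channels have doubly exponentially many inputs.

*Remark 3.2.* The upper bounds of [1] can stay away from the capacity. Take model (2), $\overline B=0$, i.i.d. Bernoulli$(1/2)$ arrivals, and a noiseless binary channel with $\gamma(x)=x$. The bound of [1, Thm. 5.3] is $\frac12\log2$ for every $N$. The capacity is that of a Z-channel, $\log\frac54$.

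## IV. Achievable Rates

### A. FSC-X / EH-SC2

The encoder steers the state to the starting point that each block requires. The decoder searches over the unknown steering times.

**Lemma 4.1.** *If $R>0$ is less than the left side of (4) for every $K\in\mathcal K$, then $\liminf_nP_c(n,R)\ge\rho(\mathcal K)$.*

*Proof.* Fix $n_0$. For each $K\in\mathcal K$ choose $d'>d_K$ and $\eta>0$ with

$$R(N+d')<G_N(K)-\eta-1-\log(d'+1),$$

and put $k=\lfloor(n-n_0)/(N+d')\rfloor$. For each message and each $K$, independently draw $k$ letters $(z_i,u^{(i)})$ from an optimal input law of $\mathbf W_N(K)$.

The encoder first follows a policy that attains $\rho(\mathcal K)$. Suppose it enters some $K\in\mathcal K$ within $n_0$ steps. For $i=1,\dots,k$ it then steers to $z_i$ by an optimal stationary policy, taking $\tau_i$ steps, and plays $u^{(i)}$ for $N$ steps.

Given the past, $\tau_i$ has mean at most $d_K$ and a uniformly bounded second moment. So $\sum_i\tau_i\le kd'$ with probability tending to one, and then the transmission ends by time $n$. By the strong Markov property, the outputs of the playing phases are those of $k$ independent uses of $\mathbf W_N(K)$.

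A *parsing* specifies $K$, an initial delay of at most $n_0$, and steering times with sum at most $kd'$. For each $K$ the number of parsings is at most

$$(n_0+1)\binom{\lfloor kd'\rfloor+k}{k}\le(n_0+1)\big(\mathrm e(d'+1)\big)^k.$$

A parsing extracts blocks $\mathbf y_1,\dots,\mathbf y_k$ from the output. Let $W$ and $q_K$ be the transition law and optimal output law of $\mathbf W_N(K)$. Discard parsings with some $q_K(\mathbf y_i)=0$. The decoder looks for a unique message such that, for some parsing,

$$\sum_{i=1}^k\log\frac{W(\mathbf y_i|z_i,u^{(i)})}{q_K(\mathbf y_i)}\ge k\,(G_N(K)-\eta).$$

By the law of large numbers, the transmitted message passes with probability tending to one. The letters of any other message are independent of the output, so its likelihood ratio has mean one. By Markov's inequality it passes a given parsing with probability at most $\mathrm e^{-k(G_N(K)-\eta)}$. The union bound over messages and parsings tends to zero by the choice of $d'$ and $\eta$. Finally let $n_0\to\infty$. ∎

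### B. EH-SC1

Now the encoder cannot verify that it has reached a desired state. It guesses instead, and abandons a block as soon as the expected information delivered falls behind a target. A wrong guess then costs only the overhead of restarting.

Let $\ell=\max_j|\mathcal Z_{K_j}|$. To *scramble* is to choose a number uniformly from $\{0,\dots,\ell\}$ and send that many symbols, each uniform among the affordable ones. Let $\pi$ be the least positive transition probability of $\{\mathbf E_n\}$, and put

$$\alpha=\frac{(\pi/|\mathcal X|)^\ell}{J(\ell+1)}.$$

Scrambling takes any state of $K_j$ to any prescribed state of $K_j$ with probability at least $J\alpha$.

**Lemma 4.2.** *Let $N\ge2$, $\delta>1/N$, $a=\log(N|\mathcal Y|)$ and $\Lambda=\alpha(N\delta-1)^2/(2Na^2)$. Under (3),*

$$C_1\ge\min_j\frac{\widetilde G_N(K_j)}N-\delta-\frac{\ell\log|\mathcal Y|+\log\big((\ell+1)(N+1)\big)}{\Lambda}. \tag{8}$$

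*Proof.* Put $\beta=\min_j\widetilde G_N(K_j)/N-\delta$. We may assume $\beta>0$.

*Reference runs.* Fix $j$. A *reference run* $(\Theta,Z^N,X^N,Y^N)$ is one use of $\widetilde{\mathbf W}_N(K_j)$ with an optimal input $\Theta=(Z_1,U)$. Write $P$ for its law, and set

$$\iota_t=\log\frac{P(Y_t|Y^{t-1},\Theta)}{P(Y_t|Y^{t-1})}.$$

For any $x^t$, let $\phi_t(\Theta,x^t)$ be the mean of $\iota_t$ when $Y^t$ is drawn from the DMC with input $x^t$. Set $\phi_t=-\infty$ if that draw can produce a $y^t$ with $P(y^t|\Theta)=0$. In a reference run $\phi_t=\mathbb E[\iota_t|\Theta,Z^N]$, so $\mathbb E\sum_t(\phi_t-\beta)\ge N\delta$.

Call $t$ *good* if $\sum_{i=t}^{t'}(\phi_i-\beta)\ge0$ for all $t'\in[t,N]$. Let $N_+$ be the number of good times. Scan $[1,N]$ from the left, advancing one step at a good time and skipping an interval of negative sum at any other time. This gives

$$\sum_{t=1}^N(\phi_t-\beta)\le\sum_{t\text{ good}}(\phi_t-\beta)\le aN_++\sum_{t=1}^N(\phi_t-a)^+.$$

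Since $\iota_t\le-\log P(Y_t|Y^{t-1})$, we have $\Pr(\iota_t>b)\le|\mathcal Y|\mathrm e^{-b}$. By Jensen's inequality, $\mathbb E(\phi_t-a)^+\le|\mathcal Y|\mathrm e^{-a}=1/N$. Therefore $\mathbb EN_+\ge(N\delta-1)/a$, and

$$\frac1N\,\mathbb E\sum_{t\text{ good}}(N-t+1)\ge\frac{\mathbb EN_+^2}{2N}\ge\frac\Lambda\alpha. \tag{9}$$

*Trials.* A trial has three steps.

1. Draw $j\in[1,J]$ and $t\in[1,N]$ uniformly. Draw a fictitious prefix $(\Theta,Z^t,X^{t-1},Y^{t-1})$ of a reference run for $K_j$.
2. Scramble.
3. Play $U_t,U_{t+1},\dots$, feeding them the fictitious $S^{t-1}$ followed by the real energy states. Evaluate each $\phi_i$ on the fictitious inputs followed by the real ones. Stop after $U_N$, or just before the first symbol that would make the running sum $\sum_{i\ge t}(\phi_i-\beta)$ negative.

Every symbol sent is affordable. Let $L\in[0,N]$ be the number of symbols played in step 3.

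Suppose the real state lies in one of $K_1,\dots,K_J$. The trial picks the right $j$ with probability $1/J$. Whatever the prefix, scrambling then ends at the fictitious $Z_t$ with probability at least $J\alpha$. In that case the continuation has the law of the reference run, and it is played to the end whenever $t$ is good. By (9), $\mathbb E[L\mid\text{past}]\ge\Lambda$.

The *score* of the trial is $\sum_{i=t}^{t+L-1}\iota_i$, evaluated on the fictitious outputs followed by the real ones. The encoder's actions never use either kind of output. So, given everything else, these outputs are DMC outputs of their inputs. The scores of different trials are thus conditionally independent and bounded. By the stopping rule, each has conditional mean at least $\beta L$, whether or not the guess was right.

*The code.* Fix $n_0$ and $\eta>0$, and let $k=\lceil(1+\eta)n/\Lambda\rceil$. For each of $k$ trials, draw $(j,t,Y^{t-1})$ once, in common for all messages. For each message, independently draw the rest of the prefix from its conditional law. All of this is part of the codebook.

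The encoder idles for $n_0$ steps, which puts the state in some $K_j$ with probability tending to one as $n_0\to\infty$. Condition on this event. It then runs the trials of its message until time $n$.

By the martingale law of large numbers, $k$ trials suffice with probability tending to one. The completed trials then contain at least $n-n_0-k\ell-N$ played symbols. By Chebyshev's inequality, their total score exceeds

$$\Sigma_n=\beta(n-k\ell)-\eta n$$

with probability tending to one.

A parsing lists the scrambling and playing lengths of at most $k$ trials. There are at most $(k+1)\big((\ell+1)(N+1)\big)^k$ parsings. The decoder looks for a unique message whose total score exceeds $\Sigma_n$ for some parsing. The exponential of a trial's score is

$$\frac{P(y_t^{t+L-1}\mid y^{t-1},\Theta)}{P(y_t^{t+L-1}\mid y^{t-1})},$$

and parsings with a zero denominator are discarded. For a wrong message and a fixed parsing, these ratios are independent with mean one, given the received sequence and the common draws. So that message passes that parsing with probability at most $\mathrm e^{-\Sigma_n}$.

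Apply the union bound, let $\eta\to0$ and $n_0\to\infty$, and use $\beta\le\log|\mathcal Y|$. This gives (8). ∎

## V. Capacity Bounds

### A. A General Upper Bound

Consider an FSC-X code of length $kN$ with message set $\mathcal M$, divided into $k$ blocks. Let $\mathcal F_i$ record the message, the outputs before block $i$, and the states up to and including the first state of block $i$. Let $P_i$ be the conditional law of the $i$-th output block $\mathbf Y_i$ given $\mathcal F_i$.

**Lemma 5.1.** *For each strictly positive law $q$ on $\mathcal Y^N$ there is a constant $v$ such that, for all such codes, all $t$ and all $\eta>0$,*

$$\Pr\Big(\text{correct decoding},\ \sum_{i=1}^kD(P_i\|q)\le kt\Big)\le\frac{\mathrm e^{k(t+\eta)}}{|\mathcal M|}+\frac v{k\eta^2}.$$

*Proof.* Generate each block by first drawing $\mathbf Y_i$ from $P_i$, and then drawing the new states from their conditional law. Define a second measure by drawing $\mathbf Y_i$ from $q$ instead. Keep the conditional laws of the states, choosing them arbitrarily where they are undefined.

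Under the second measure the output is independent of the message, so decoding is correct with probability at most $1/|\mathcal M|$. The likelihood ratio of the true measure to the second is $\Pi=\prod_iP_i(\mathbf Y_i)/q(\mathbf Y_i)$. Hence

$$\Pr\big(\text{correct decoding},\ \log\Pi\le k(t+\eta)\big)\le \mathrm e^{k(t+\eta)}/|\mathcal M|.$$

Under the true measure, $\log\Pi-\sum_iD(P_i\|q)$ is a sum of $k$ martingale differences whose variances are bounded in terms of $q$. Chebyshev's inequality finishes the proof. ∎

Call a feasible pair $(z,x)$ *transient* if it lies in no component. Call block $i$ *clean* if, given $\mathcal F_i$, it has probability zero of using a transient pair.

**Lemma 5.2.** *A clean block starts in some component $K$, and its $P_i$ is a row of $\mathbf W_N(K)$. The expected number of other blocks is bounded by a constant that depends only on the channel and $N$.*

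*Proof.* The first pair of a clean block lies in some component $K$. Components have disjoint state sets, so all its later pairs almost surely lie in $K$ too. This proves the first claim.

Give reward one to each use of a transient pair. A stationary deterministic policy earns nothing in its recurrent classes, so its expected total reward is finite. Let $L_0$ be the largest such total over the finitely many such policies and initial states. By (F1), every policy has discounted reward at most $L_0$ at every discount factor. By monotone convergence its expected total reward is at most $L_0$.

A block has finitely many possible initial states and strategies. So a block that is not clean uses a transient pair with conditional probability at least some $\epsilon_N>0$. The expected number of such blocks is at most $L_0/\epsilon_N$. ∎

### B. Bounds for FSC-X / EH-SC2

*Proof of Theorem 3.1.* Let $R$ be as in ii), and let $\kappa$ be the number of components. By Lemma 2.1, choose $N$ and $\eta>0$ with $NR>3\eta$ and

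$$G_N(K)+\log(\kappa+1)\le NR-3\eta\qquad\text{whenever }c(K)<R.$$

Let $q$ be the average of the uniform law and the $\kappa$ optimal output laws of the channels $\mathbf W_N(K)$. Extend a code of length $n$ by arbitrary feasible inputs to length $kN$, where $k=\lceil n/N\rceil$.

By (F2), a clean block in a component with $c(K)<R$ has $D(P_i\|q)\le NR-3\eta$. All the divergences are bounded, and by Lemma 5.2 only $o(k)$ blocks fail to be clean, with probability tending to one. So, outside an event of vanishing probability, either $\sum_iD(P_i\|q)\le k(NR-2\eta)$ or the state visits a component with $c(K)>R$. Lemma 5.1 gives

$$\limsup_nP_c(n,R)\le\rho(\{K:c(K)>R\}). \tag{10}$$

Now restrict the channel to the pairs of one component $K$, starting in $\mathcal Z_K$. For this channel, Lemma 4.1 achieves every positive rate below the left side of (4), while (10) excludes every rate above $c(K)$. This proves i).

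The left side of (4) tends to $c(K)$, so Lemma 4.1 and (10) give ii). Formula (6) follows from ii). Finally, (7) follows from (4) and $c(K)\le\log|\mathcal Y|$. ∎

### C. Bounds for EH-SC1

An EH-SC1 code is also a code for the FSC-X with states $(\mathbf E_n,B_n)$. We must rule out a gain from remaining in a component other than the $K_j$.

**Lemma 5.3.** *Under (3), if a clean block of an EH-SC1 code starts in a component $K$ over $\mathcal R_j$, then its $P_i$ is a row of $\widetilde{\mathbf W}_N(K_j)$.*

*Proof.* If $K=K_j$, the claim holds because the remaining encoder depends only on the energy states.

Let $K\ne K_j$. A state $(\mathbf e,b)$ whose energy state is $\overline B$ has the same successors as $(\mathbf e,\overline B)$, and these lie in $\mathcal Z_{K_j}$. So the largest energy state in $K$ is $\overline B-h$ for some $h>0$.

Add $h$ to the battery level of every state of $K$. No energy overflows, so pairs of $K$ move the shifted states exactly as they move the original ones. One shifted state has energy state $\overline B$, and every shifted state is reachable from its successors. Hence all shifted states lie in $\mathcal Z_{K_j}$.

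From a known shifted initial state, the energy states reveal the arrivals through $E_n=S_n-B_n$. So every row of $\mathbf W_N(K)$ is a row of $\widetilde{\mathbf W}_N(K_j)$. ∎

*Proof of Theorem 3.2.* Fix $j$ and $R>\tilde c(K_j)$. Choose $N$ and $\eta>0$ with $\widetilde G_N(K_j)+\log2\le NR-3\eta$. Let $q$ be the average of the uniform law and the optimal output law of $\widetilde{\mathbf W}_N(K_j)$.

On the event that the arrivals enter $\mathcal R_j$, every clean block has $D(P_i\|q)\le NR-3\eta$, by Lemma 5.3. As in the proof of (10),

$$\limsup_nP_c(n,R)\le1-\Pr(\text{the arrivals enter }\mathcal R_j)<1.$$

Thus $C_1\le\min_j\tilde c(K_j)$, with a strong converse when $J=1$. Lemma 4.2 with $\delta=N^{-1/3}\log N$ gives the reverse inequality and the stated gap. ∎

## VI. Energy Information and Encoder Memory

### A. EH-SC1 versus EH-SC2

The next theorem answers the question in [1, Remark 2.1].

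**Theorem 6.1.** *For i.i.d. arrivals, $C_1=C_2$ under any energy model. There is a channel with irreducible second-order Markov arrivals for which*

$$C_1=\tfrac13\log\tfrac{11}2<\tfrac13\log6=C_2.$$

*Proof.* Let the arrivals be i.i.d. An EH-SC1 encoder draws $(\hat B_1,\hat E_1)$ from the law of $(B_1,E_1)$ given $S_1$. For $n\ge2$ it knows $B_n$, and draws $\hat E_n$ from the arrival law conditioned on $S(B_n,\hat E_n)=S_n$. By induction, $(\hat B_1,\hat E^n)$ has the law of $(B_1,E^n)$ and produces the real energy states. So any EH-SC2 code can be run on it with the same error probability.

For the example, take model (3), $\overline B=1$, and a noiseless binary channel with $\gamma(x)=x$. The arrivals are a concatenation of independent triples, each equal to $(2,1,0)$ or $(3,0,1)$ with probability $1/2$. This is an irreducible chain of order two. Each triple begins with energy state $1$. By Shannon's argument [9], each capacity is one third of that of the DMC whose inputs are the strategies for one triple.

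The five words $000,001,010,100,101$ are feasible for both triples. The first triple also allows $110$, and the second also allows $011$. Describe a strategy by the pair of words it sends on the two triples.

In EH-SC2, the five constant strategies and $(110,011)$ have disjoint sets of outputs, which gives $\log6$. This is optimal even if the receiver knows the triple.

In EH-SC1, the two words must begin with the same symbol. Let $q$ give mass $2/11$ to each common word and $1/22$ to each of $110$ and $011$. A constant strategy has divergence $\log\frac{11}2$ from $q$. Any other strategy uses at most one of $110$ and $011$, so its divergence is at most

$$\tfrac12\log\tfrac{11}4+\tfrac12\log11=\log\tfrac{11}2.$$

This proves the upper bound.

For achievability, note that $(110,100)$ and $(010,011)$ are available in EH-SC1. Give each of them probability $1/11$. Give probability $3/22$ to each of the constants $100$ and $010$, and $2/11$ to each remaining constant. The output law is $q$, and every strategy used has divergence exactly $\log\frac{11}2$. ∎

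### B. Surrogate Channels

The surrogate channel of [1, Sec. IV], with memories $m\ge1$ and $l\ge0$, takes as inputs the feasible functions $v_n$ and sends

$$X_n=v_n(S_{n-m+1}^n,E_{n-l+1}^n).$$

Let $C'_{m,l}$ be its capacity, with no restriction on the codewords $v^n$. Conjectures 4.1 and 4.2 of [1] assert that $C'_{1,0}$ equals $C_1$ and $C_2$, respectively.

From now on take model (3), $\overline B=1$, a noiseless binary channel with $\gamma(x)=x$, and i.i.d. Bernoulli$(p)$ arrivals with $0<p<1$. Write

$$\theta=1-p,\qquad\lambda=\log(1/\theta),\qquad C=C_1=C_2.$$

**Theorem 6.2.** *For this channel:*

*i) $C'_{1,0}<C$ for every $p\in(0,1)$.*

*ii) If $C\le\lambda$, and in particular if $p\ge1/2$, then $C'_{m,l}<C$ for all finite $m$ and $l$.*

The idea is that after a long run without arrivals, a finite-memory encoder has forgotten when it last sent a $1$. Its behavior must then be optimal for every large elapsed time at once.

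**The timing channel.** After a $1$ is sent, let $\zeta$ be the time until the next arrival and $T\ge\zeta$ the time until the next $1$. Then $\Pr(\zeta>t)=\theta^t$. By [5, Lemma 1 and Thm. 1], $C$ is the supremum of $I(U;T)/\mathbb ET$, where $U$ is independent of $\zeta$ and $T\ge\zeta$ is a function of $(U,\zeta)$. In particular $0<C\le\log2$.

Call a law $\mu$ on the positive integers *feasible* if it has finite mean and $\mu(T>t)\ge\theta^t$ for all $t$. Any feasible law can be coupled to $\zeta$ so that $T\ge\zeta$, and adding the randomness of the coupling to $U$ can only increase information. So if $\mu$ is a random feasible law, $T$ has law $\mu$ given $\mu$, and $\mathbb ET<\infty$, then

$$I(\mu;T)\le C\,\mathbb ET. \tag{11}$$

**Assume for the rest of this section that $C'_{m,l}=C$.** Lemma A.1 provides a two-sided stationary operation of the surrogate channel, with input sequence $V=(V_t)_{t\in\mathbb Z}$, such that

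$$C\le H(Y_1|Y_{\le0})-H(Y_1|Y_{\le0},V). \tag{12}$$

Hence $\nu=\Pr(Y_0=1)>0$. Let $P^0$ and $\mathbb E^0$ denote probability and expectation given $Y_0=1$. Measure $T$ and $\zeta$ from time $0$. Under $P^0$, let $q$ be the law of $T$, and let $\mu$ be its conditional law given $(V,Y_{\le0})$. For a feasible law $\mu'$ put

$$\Delta(\mu')=D(\mu'\|q)-C\,\mathbb E_{\mu'}T.$$

For an infinite set $A=\{a_1<a_2<\cdots\}$ of positive integers, put $a_0=0$ and define the law $\mu_A(a_i)=\theta^{a_{i-1}}-\theta^{a_i}$. It results from attempting to send a $1$ at exactly the times in $A$. Strategies of this attempt-or-wait type also appear in [6].

**Lemma 6.1.** *The following hold.*

*i) The output is a renewal process with gap law $q$ and mean gap $1/\nu$.*

*ii) $\Delta(\mu')\le0$ for every feasible $\mu'$, and $q(t)>0$ for all $t\ge1$.*

*iii) $P^0$-almost surely, $\Delta(\mu)=0$ and $\mu=\mu_A$ for a random set $A$. Moreover, $T$ is the first element of $A$ that is at least $\zeta$.*

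*Proof.* Split according to the position of the last $1$ at or before time $0$. If there is none, then $Y_1=0$ almost surely, by stationarity. Shifting that position to $0$ gives

$$\nu\,\mathbb E^0T=\sum_{j\ge0}\Pr(Y_0=1,\,T>j)\le1.$$

In particular $T$ has finite entropy under $P^0$. The same splitting and the chain rule turn the two entropies in (12) into $\nu H(T|Y_{\le0})$ and $\nu H(T|Y_{\le0},V)$, computed under $P^0$.

Since $\zeta$ is independent of $(V,Y_{\le0})$, the law $\mu$ is almost surely feasible. By (11) and (12),

$$C\le\nu\big[H(T|Y_{\le0})-H(T|\mu)\big]\le\nu I(\mu;T)\le\nu C\,\mathbb E^0T\le C.$$

Equality holds throughout. So $T$ is independent of $Y_{\le0}$ under $P^0$, and $\nu\mathbb E^0T=1$. This proves i). Equality also gives $\mathbb E^0\Delta(\mu)=0$.

For ii), replace $\mu$ by $\mu'$ with probability $\epsilon$, and put $q_\epsilon=(1-\epsilon)q+\epsilon\mu'$. The new mutual information is at least $(1-\epsilon)I(\mu;T)+\epsilon D(\mu'\|q_\epsilon)$. Since $\mu$ attains equality in (11), we get $D(\mu'\|q_\epsilon)\le C\,\mathbb E_{\mu'}T$. Letting $\epsilon\to0$ and using lower semicontinuity gives $\Delta(\mu')\le0$. Taking $\mu'$ to be the law of $\zeta$ shows that $q$ has full support.

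It follows that $\Delta(\mu)=0$ almost surely, so $\mu$ maximizes $\Delta$. Its support $A$ is infinite. Suppose $\mu(T>a_i)>\theta^{a_i}$ for some $i$. Then a small mass can be moved between $a_i$ and $a_{i+1}$, in either direction, without losing feasibility. The function $\Delta$ is strictly convex along this segment, which contradicts maximality. Hence $\mu=\mu_A$.

For $a\in A$, the events $\{T\le a\}\subseteq\{\zeta\le a\}$ have the same conditional probability. This gives the last claim. ∎

Let $k=\max\{m,l\}$. Let $F$ be the set of times $t$ at which $V_t$ sends a $1$ when its energy-state and arrival windows are both of the form $(0,\dots,0,1)$. For $t\ge k$, the event $\{\zeta=t\}$ has positive conditional probability and produces exactly these windows. By Lemma 6.1 iii),

$$A\cap[k,\infty)=F\cap[k,\infty)\qquad P^0\text{-almost surely}. \tag{13}$$

The set $F$ is stationary, so it is almost surely empty or unbounded in both directions. Let $\Gamma$ be the set of $g\ge1$ such that $0$ and $g$ are consecutive elements of $F$ with positive probability. By (13), $\Gamma$ is nonempty. Almost surely every gap of $F$ lies in $\Gamma$.

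**Lemma 6.2.** *If $g\in\Gamma$, then for every sufficiently large $a$ there is a set $A$ with $\Delta(\mu_A)=0$ in which $a$ and $a+g$ are consecutive.*

*Proof.* Since $q(1)>0$, the renewal theorem [17, Ch. XIII] gives $P^0(Y_t=1)\to\nu$. Thus $\operatorname{Cov}(Y_0,Y_t)\to0$.

We now use an argument of Rényi [18]. The bounded sequence $Y_{-a}-\nu$ has vanishing inner product with each $Y_j-\nu$ as $a\to\infty$, and it lies in their closed span. So it tends to zero weakly in $L^2$. If $\mathcal G$ is the event that $0$ and $g$ are consecutive in $F$, then

$$\Pr(Y_{-a}=1,\ \mathcal G)\to\nu\Pr(\mathcal G)>0.$$

Shift time by $a$, and apply (13) and Lemma 6.1 iii). ∎

*Proof of Theorem 6.2.* For $0\le a<b$ define

$$w(a,b)=(\theta^a-\theta^b)\log\frac{\theta^a-\theta^b}{q(b)}-C\theta^a(b-a).$$

Then $\Delta(\mu_A)=\sum_iw(a_{i-1},a_i)$. Let $\theta^a\psi(a)$ be the supremum of $\sum_iw(a_{i-1},a_i)$ over paths $a=a_0<a_1<\cdots$ with $\sum_i\theta^{a_{i-1}}(a_i-a_{i-1})<\infty$. By Lemma 6.1 these sums converge and $\psi(0)=0$. Also

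$$\theta^a\psi(a)\ge w(a,b)+\theta^b\psi(b). \tag{14}$$

Equality holds when $a$ and $b$ are consecutive in a set $A$ with $\Delta(\mu_A)=0$, because every tail of an optimal path is optimal.

*Growth of $\psi$.* The path with unit steps and the log-sum inequality give

$$\psi(a)\ge\log\frac{\theta^a}{q(T>a)}-\frac Cp\ge-\lambda a-\frac Cp. \tag{15}$$

Insert this in $w(0,b)+\theta^b\psi(b)\le0$. Since $b\theta^b$ is bounded and $1-\theta^b\ge p$, we obtain $\log(1/q(b))\le Cb+c_0$ for a constant $c_0$. Every path from $a$ satisfies

$$\sum_i(\theta^{a_{i-1}}-\theta^{a_i})\,a_i=\theta^aa+\sum_i\theta^{a_{i-1}}(a_i-a_{i-1}).$$

Dropping the negative terms $\log(\theta^{a_{i-1}}-\theta^{a_i})$ therefore gives $\psi(a)\le Ca+c_0$. So $|\psi(a)|=O(a)$.

*Averaging.* Put $\Psi(z)=\sum_{a\ge0}\psi(a)z^a$. By the growth bound, there is a sequence $z\uparrow1$ along which $(1-z)^2\Psi(z)$ has a finite limit $\sigma$. Let $s=C-\sigma$.

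With $a=b-g$, inequality (14) rearranges to

$$\frac{\psi(b-g)-\psi(b)+Cg}{1-\theta^g}-\log(\theta^{-g}-1)\ \ge\ \log\frac{\theta^b}{q(b)}-\psi(b). \tag{16}$$

The right side does not depend on $g$. By Lemma 6.2, equality holds for each $g\in\Gamma$ and all large $b$. So for $g\in\Gamma$ and any $g'\ge1$, there is a $b_0$ such that the left side at $g$ is at most the left side at $g'$ for all $b\ge b_0$.

Multiply this comparison by $(1-z)z^b$ and sum over $b\ge b_0$. Along the chosen sequence,

$$(1-z)\sum_{b\ge b_0}z^b\big[\psi(b-g)-\psi(b)\big]=(1-z)(z^g-1)\Psi(z)+o(1)\longrightarrow-g\sigma,$$

and likewise for $g'$. We conclude that every $g\in\Gamma$ minimizes

$$f(g)=\frac{sg}{1-\theta^g}-\log(\theta^{-g}-1)$$

over the positive integers.

*Bounds on $s$.* For real $g>0$,

$$(1-\theta^g)f'(g)=s\Big(1-\frac{\lambda g}{\mathrm e^{\lambda g}-1}\Big)-\lambda.$$

The factor multiplying $s$ lies in $(0,1)$. If $s\le\lambda$, then $f$ is strictly decreasing and has no minimizer, contrary to $\Gamma\neq\emptyset$. So $s>\lambda$.

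Then $f(g)\ge(s-\lambda)g\to\infty$, so $\Gamma$ has a largest element $g^*$. By (13), $A$ meets $(a-g^*,a]$ almost surely for every $a\ge k+g^*$. Hence $q(T>a)\le\theta^{a-g^*}$ for those $a$. By (15), $\psi$ is bounded below, so $\sigma\ge0$. Altogether,

$$\lambda<s\le C\le\log2. \tag{17}$$

Thus the assumption $C'_{m,l}=C$ forces $C>\lambda$ and $p<1/2$. This proves ii).

For i), let $(m,l)=(1,0)$. Then $Y_0=1$ implies $0\in F$, and (13) holds with $k=1$. Since $q(1)>0$, it follows that $1\in\Gamma$. But by (17),

$$f(1)-f(2)=\log\Big(1+\frac1\theta\Big)-\frac s{1+\theta}>0.$$

So $1$ does not minimize $f$, a contradiction. ∎

## VII. Conclusions

For finite-order Markov arrivals and either standard energy model, the capacity of a discrete energy harvesting channel is computable in both scenarios, with explicit error bounds. A strong converse holds when the arrivals have a single recurrent class. Observing correlated arrivals can be strictly better than observing the available energy. Coding over functions of the current energy state loses rate even on the noiseless binary channel.

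Several questions remain. Our bounds are expensive to evaluate, and we do not know whether an efficient general algorithm exists. We do not know whether the gap in Theorem 3.2 is really $O(1/N)$. We have not treated EH-SC1 with correlated arrivals under energy models other than (2) and (3). Finally, Theorem 6.2 leaves open whether a longer finite memory can be optimal when $C>\lambda$.

## Appendix: A Stationary Input for the Surrogate Channel

**Lemma A.1.** *For the channel of Section VI-B and any $m,l$, there is a stationary process $(V_t,E_t,S_t,Y_t)_{t\in\mathbb Z}$ with the following properties.*

*i) $Y_t=V_t(S_{t-m+1}^t,E_{t-l+1}^t)$ and $S_{t+1}=\min\{S_t-Y_t+E_{t+1},1\}$.*

*ii) For each $t$, the arrivals after $t$ are i.i.d. Bernoulli$(p)$ and independent of $\big(V,(E_j,S_j,Y_j)_{j\le t}\big)$.*

*iii) $C'_{m,l}\le H(Y_1|Y_{\le0})-H(Y_1|Y_{\le0},V)$.*

*Proof.* By Fano's inequality there are inputs $V^n$, independent of the arrivals and of $B_1$, with $\liminf_nI(V^n;Y^n)/n\ge C'_{m,l}$. View the resulting process from a uniformly random time in $[1,n]$. The alphabets are finite, so all finite-dimensional laws converge along a subsequence. The limit is stationary. Properties i) and ii) are closed conditions on those laws, so they pass to the limit.

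Let $k=\max\{m,l\}$ and $Z_t=(S_{t-k+1}^t,E_{t-k+1}^t)$, which takes at most $4^k$ values. Fix $N$. For $t\ge k$, the block $Y_t^{t+N-1}$ depends on $(V^n,Y^{t-1},Z_t)$ only through $(V_t^{t+N-1},Z_t)$, by a kernel that does not depend on $t$. Hence

$$I(V^n;Y_t^{t+N-1}|Y^{t-1})\le I(V_t^{t+N-1},Z_t;Y_t^{t+N-1}).$$

Sum over $k\le t\le n-N+1$. By the chain rule, the left sides add up to $N\,I(V^n;Y^n)-O(1)$ as $n\to\infty$. Mutual information is concave and continuous in the input law, so the limit process satisfies

$$NC'_{m,l}\le I(V^N,Z_1;Y^N)\le H(Y^N)-H(Y^N|V)+k\log4.$$

By stationarity, $H(Y^N|V)\ge N\,H(Y_1|Y_{\le0},V)$ and $H(Y^N)/N\to H(Y_1|Y_{\le0})$. Dividing by $N$ and letting $N\to\infty$ proves iii). ∎
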